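\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{gdt}{Geometric Decomposition Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{A Simple Proof of the Geometric Characteristic Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a simpler proof of the theorem of Leeb and Scott that a compact
non-positively curved manifold with convex boundary, of dimension at least
three, is either closed and flat or splits canonically along flat
hypersurfaces into Seifert and codimension-one atoroidal pieces.
\end{abstract}

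\section{Introduction}

By the work of Jaco and Shalen \cite{JS} and of Johannson \cite{Jo}, a closed
orientable Haken $3$-manifold splits canonically along tori into Seifert and
atoroidal pieces. Kropholler \cite{Kr} found an analogue for Poincar\'e
duality groups of higher dimension. Leeb and Scott \cite{LS} then proved the
following geometric version, which is the subject of this paper. The
terminology is recalled in section~\ref{prelim}.

\begin{gdt}[Leeb--Scott]
Suppose that $M$ is a compact connected Riemannian manifold of dimension
$n\ge3$, with non-positive sectional curvature and convex, possibly empty,
boundary, and that $M$ is not a closed flat manifold. Then $M$ contains a
canonical finite family $\cF$ of disjoint, pairwise non-parallel, embedded,
closed, flat, totally geodesic hypersurfaces with the following properties.
\begin{enumerate}
\item[(a)] The pieces obtained by cutting $M$ along $\cF$ are compact and have
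convex boundary. Each is either codimension-one atoroidal, or a Seifert
manifold whose fibres are totally geodesic and whose foliation is locally a
Riemannian product.
\item[(b)] Every $\pi_1$-injective map from a closed flat $(n-1)$-manifold to
$M$ is homotopic to a totally geodesic flat immersion.
\item[(c)] Every such immersion has its image in a Seifert piece, or else is
parallel to a member of $\cF$ and homotopic to a covering of it.
\end{enumerate}
\end{gdt}

No orientability is assumed, and a member of $\cF$ may be one-sided or a
component of $\partial M$. The family is the one introduced in \cite{LS}. One
takes the closed flat totally geodesic hypersurfaces which are crossed by no
such hypersurface, and keeps a preferred one in each parallel class. Neumann
and Swarup \cite{NS} use a similar selection in the topological setting.

The proof in \cite{LS} has two main steps. The first shows that $\cF$ is
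finite. Interval bundles are removed from the complement, Toponogov's theorem
is used to bound the number of remaining components, and homology modulo $2$
then bounds the number of hypersurfaces. The second step constructs a Seifert
manifold from an abelian subgroup of $\pi_1(M)$. One forms the convex hull of
its invariant periodic flats, determines the boundary of this hull, divides by
the normaliser, and identifies the quotient with a piece of $M$. We know of no
other proof. Recent work of Kim, Lai and Wan \cite{KLW} on $4$-manifolds
quotes the first step and adapts the convex hull argument of the second.

We replace both steps. The starting point is that a small ball in the
universal cover cannot meet three disjoint half-spaces. Finiteness follows by
applying the pigeonhole principle to the hypersurfaces themselves, so interval
bundles, Toponogov's theorem and homology do not appear. For the second step,
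let $P$ be the product region determined by two crossing periodic flats. Given
a point outside $P$, we take the nearest codimension-one flat contained in
$P$. No such flat crosses it, and the same fact about half-spaces shows that
it is periodic. So the point is cut off by the decomposition, and the piece in
question lifts into $P$. There is no convex hull to analyse and no auxiliary
Seifert manifold to compare with the piece.

Several ideas are taken from earlier work. Lemma~\ref{vertical} is essentially
Lemma~4.4 of \cite{LS}, in the numbering of the arXiv version, and Leeb and
Scott relate it to Casson's proof of the Torus Theorem. Lemma~\ref{three} is a
qualitative relative of their Lemma~3.5; the configuration it concerns is
known for cube complexes as a facing triple, see \cite{Ha}. The conjugation
argument in Lemma~\ref{lattice} is the usual one for centralisers, as in their
Lemma~2.1. Our counting argument is in the spirit of Kneser--Haken finiteness.
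Flats of codimension one had been studied before by Buyalo \cite{Bu} and
Schroeder \cite{Sch}, in connection with the existence of flat tori. We assume
no result from these papers, only the classical facts stated in
section~\ref{prelim}.

Section~\ref{hyp} contains the lemma on half-spaces and the finiteness
argument. In section~\ref{dec} we study crossing flats and prove the theorem.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is as in the theorem, $X$ is its universal cover and $\Ga$ is
the group of deck transformations. The stabiliser of $C\subset X$ is written
$\Ga_C$. Balls are open.

\medskip\noindent
{\bf Non-positive curvature.}
Our general reference is \cite{BH}. The space $X$ is a proper CAT(0) space, so
its metric is convex, as is the distance from a convex subset. Since
$\partial X$ is convex, the segments $[x,y]$ are Riemannian geodesics, and a
complete geodesic (a \emph{line}) which meets $\partial X$ lies in it. In
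particular, geodesics are determined by their initial velocities.

A \emph{$k$-flat} is a convex subset isometric to $\R^k$. Two $k$-flats are
\emph{parallel} if one lies in a bounded neighbourhood of the other. This is
an equivalence relation. We use three standard theorems.

\begin{itemize}
\item \emph{Parallel sets} (\cite[II.2.12--14]{BH}, \cite[\S2.3.3]{KL}). The
union of the flats parallel to a flat $L$ is closed and convex. It splits
isometrically as $L\times Y$, and the flats parallel to $L$ are the sets
$L\times\{y\}$.
\item \emph{The Flat Torus Theorem} (\cite{GW,LY}, \cite[II.7.1--2]{BH}). If a
group acts properly discontinuously and cocompactly by isometries on a proper
CAT(0) space, then each subgroup which is virtually $\Z^k$ preserves a
$k$-flat and acts cocompactly on it.
\item \emph{Bieberbach's theorems} (\cite[Chapter 3]{Wo}). The translations
have finite index in any discrete cocompact group of isometries of $\R^k$.
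Any isomorphism between fundamental groups of closed flat manifolds is induced
by an affine diffeomorphism.
\end{itemize}

The assumption that $M$ is not closed and flat will be used in this form:
\begin{equation}\label{nonflat}
\text{no convex subset of $X$ is isometric to $\R^{n-1}\times[0,\infty)$.}
\end{equation}
Indeed, such a subset would contain a ball of $X$ of radius greater than the
diameter of $M$ which is flat and misses $\partial X$. This ball would project
onto $M$.

\medskip\noindent
{\bf Walls.}
A \emph{wall} is an $(n-1)$-flat in $X$. It is a totally geodesic hypersurface
and contains every geodesic tangent to it. Thus two distinct walls which meet
do so transversally, in an $(n-2)$-flat, and we say that they \emph{cross}.
A wall is the image of any of its tangent spaces under the exponential map.
Hence a sequence of walls meeting a compact set has a subsequence converging
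to a wall, smoothly on compact sets.

The \emph{sides} of a wall $F$ are the components of $X\setminus F$. They and
their closures are convex. Either $F$ is a component of $\partial X$ and has
one side, or it misses $\partial X$ and has two. In the second case we call
$F$ \emph{interior} and its sides \emph{half-spaces}. We shall often use that
\begin{equation}\label{disjoint}
\begin{gathered}
\text{two half-spaces, neither of which meets the wall of the other,}\\
\text{are equal or disjoint.}
\end{gathered}
\end{equation}
For if they meet, each is contained in the other by connectedness.

The \emph{slab} of a wall $F$ is its parallel set $F\times Y$. Here $Y$ is part
of a geodesic normal to $F$, so by (\ref{nonflat}) it is a compact interval,
possibly a point. A geodesic transverse to one of the walls $F\times\{y\}$
runs straight through this product. If it has no endpoint in the slab, it
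therefore meets all of these walls. In particular, a wall crossing one of them
crosses them all.

\medskip\noindent
{\bf Topology.}
We follow the conventions of \cite{LS}. A compact $n$-manifold $N$ is
\emph{Seifert} if it has a foliation by closed flat $(n-2)$-manifolds, the
fibres, in which every fibre has a saturated neighbourhood finitely covered,
as a foliated space, by the product of a closed flat manifold with a $2$-disc
(a half-disc at the boundary). It is \emph{codimension-one atoroidal} if every
$\pi_1$-injective map $T^{n-1}\to N$ can be deformed into $\partial N$. Two
totally geodesic immersions of closed flat $(n-1)$-manifolds in $M$ are
\emph{parallel} if they are covered by parallel walls.

\section{Periodic flat hypersurfaces}\label{hyp}

\subsection{Local finiteness}

A closed set $C\subset X$ is \emph{periodic} if $\Ga_C$ acts cocompactly on it.
The periodic walls are exactly the lifts of the totally geodesically immersed
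closed flat hypersurfaces of $M$. We recall the standard criterion.

\begin{lem}\label{periodic}
A closed set $C$ is periodic if and only if each compact set meets only
finitely many of the sets $\ga C$, $\ga\in\Ga$.
\end{lem}

\begin{proof}
Suppose that $C=\Ga_CK_0$ with $K_0$ compact. A translate of $C$ meeting a
compact set $K$ can be written as $\ga C$ with $\ga K_0\cap K\ne\emptyset$, and
there are finitely many such $\ga$. Conversely, choose a compact $K$ with
$\Ga K=X$, and let $\ga_1C,\dots,\ga_rC$ be the translates meeting $K$. If
$x\in C$ and $\ga x\in K$, then some $\ga_i^{-1}\ga$ lies in $\Ga_C$, and it
moves $x$ into the compact set $\bigcup_j\ga_j^{-1}K$.
\end{proof}

\begin{lem}\label{three}
There is $\eps>0$ such that no ball of radius $\eps$ in $X$ meets three
pairwise disjoint half-spaces.
\end{lem}

\begin{proof}
A ball meeting three disjoint half-spaces also meets their walls. So if the
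lemma fails, then after translating by $\Ga$ and passing to a subsequence we
have disjoint half-spaces $H_k^1,H_k^2,H_k^3$ whose walls converge, as
$k\to\infty$, to walls through a common point $p$. Walls of disjoint
half-spaces do not cross, and transverse intersections persist under small
perturbations. Hence the three limits are the same wall $F$.

Let $c$ be a short segment normal to $F$, with $p$ as its midpoint if $F$ is
interior and as an endpoint otherwise. For large $k$, the wall of $H_k^i$ is a
graph over $F$ near $p$ and misses $\partial X$, so it cuts $c$ transversally
at an interior point of $c$. Then each of the three disjoint sets $H_k^i$
contains one of the two endpoints of $c$, which is absurd.
\end{proof}

We fix this $\eps$ from now on.

\subsection{Finiteness for disjoint non-parallel walls}

\begin{prop}\label{finite}
A $\Ga$-invariant family of pairwise disjoint, pairwise non-parallel periodic
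walls consists of finitely many orbits.
\end{prop}

\begin{proof}
The walls in $\partial X$ form finitely many orbits, because $\partial M$ is
compact. Choose $k$ balls of radius $\eps/2$ whose translates cover $X$. It
suffices to prove that $m\le2k$ whenever the family consists of a finite
number $m$ of orbits of interior walls. Such a family is locally finite by
Lemma~\ref{periodic}. In the rest of the proof, all walls belong to it.

Let $F$ be a wall and $H$ one of its sides. We claim that \emph{some point
$x\in F$ has distance at least $\eps$ from every wall in $H$.} Call a wall
$F'\subset H$ a neighbour if no wall separates it from $F$. By local
finiteness, a segment from $F$ to any wall in $H$ meets a neighbour, so only
neighbours need be considered. By (\ref{disjoint}), the sides of the neighbours
facing away from $F$, together with the side of $F$ opposite to $H$, are
pairwise disjoint. Lemma~\ref{three} now shows that the open subsets
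\[
\{x\in F: d(x,F')<\eps\},\qquad F'\text{ a neighbour},
\]
of $F$ are pairwise disjoint. None is all of $F$, as $F'$ is not parallel to
$F$. Since $F$ is connected they do not cover it, which proves the claim.

For each orbit choose such a triple $(F,H,x)$, translated so that $x$ lies in
one of the $k$ balls. If $m>2k$, then three of the triples $(F_i,H_i,x_i)$ have
their points in the same ball. For $i\ne j$ we have $d(x_i,F_j)<\eps$, so $F_j$
does not lie in $H_i$ and therefore misses it. By (\ref{disjoint}) the three
half-spaces $H_i$ are disjoint. They all meet the ball, contrary to
Lemma~\ref{three}.
\end{proof}

\section{Decomposition along isolated hypersurfaces}\label{dec}

\begin{dfn}
A wall is \emph{isolated} if it is periodic and crosses no periodic wall. In
the slab of an isolated wall we single out one \emph{preferred} wall. If
exactly one wall of the slab lies in $\partial X$, we take that one. Otherwise
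we take the middle wall.
\end{dfn}

If $F$ is isolated, a subgroup of index at most two in $\Ga_F$ preserves each
wall of its slab. So all these walls are periodic, and hence isolated. The
preferred one is invariant under the whole of $\Ga_F$.

Let $\cW$ be the family of all preferred walls. Its members are pairwise
disjoint and non-parallel, and it is $\Ga$-invariant. By
Proposition~\ref{finite} and Lemma~\ref{periodic}, it is locally finite and
projects to a finite family $\cF$ of disjoint, pairwise non-parallel, embedded,
closed, flat, totally geodesic hypersurfaces of $M$. This family is canonical:
it depends only on the metric, and so is preserved by every isometry of $M$.

The components of $X\setminus\bigcup\cW$ will be called \emph{chambers}. The
closure $\overline D$ of a chamber is convex, and is obtained by adding to $D$
the adjacent walls of $\cW$ as boundary components. The pieces of $M$ cut along
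$\cF$ are the quotients $\overline D/\Ga_D$. They are compact manifolds with
convex boundary.

\subsection{Crossing walls and Seifert pieces}

Fix two periodic walls $F_1,F_2$ which cross, and put $L=F_1\cap F_2$. The wall
$F_1$ misses every isolated wall, so it lies in a chamber $D$. Let
$P=L\times Y$ be the parallel set of $L$, and call the flats $L\times\{y\}$
\emph{fibres}. Our aim is to show that $D\subset P$.

A wall containing one fibre is a union of fibres, that is, the product of $L$
with a line in $Y$. The same is then true of every wall in its slab. In
particular, $F_1$ and $F_2$ give two distinct intersecting lines in $Y$.

\begin{lem}\label{vertical}
A wall which meets $P$ is a union of fibres. Hence its slab lies in $P$.
\end{lem}

\begin{proof}
Suppose that a wall $F$ contains $p=(e,y)\in P$ but not the fibre through $p$.
Then $T_pF$ and the tangent space of this fibre span $T_pX$. Given $y'\in Y$,
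let $v$ be the initial velocity of the geodesic $[0,1]\to P$ from $p$ to
$(e,y')$, and choose $w$ tangent to the fibre with $v+w\in T_pF$. The geodesic
from $p$ to $(e+w,y')$ has initial velocity $v+w$, so it lies in $F$. Thus the
convex subset $C=F\cap P$ of the Euclidean space $F$ projects onto $Y$.

The projection $C\to L$ preserves linearly parametrised segments, so it is
affine. If $\lambda$ is its linear part, the squared distance between the
images in $Y$ of $z,z'\in C$ is
\[
|z-z'|^2-|\lambda(z-z')|^2 .
\]
This is a quadratic form in $z-z'$. It is non-negative on the symmetric convex
set $C-C$, and hence on its linear span. Dividing by the null space, we see
that $Y$ is isometric to a convex subset of a Euclidean space. As $Y$ contains
two intersecting lines, it contains a plane. So $P$ contains an $n$-flat,
contrary to (\ref{nonflat}).
\end{proof}

\begin{lem}\label{lattice}
Some subgroup $A\subset\Ga$ acts on $P=L\times Y$ by a lattice of translations
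on $L$ and trivially on $Y$. Moreover, $P$ is periodic.
\end{lem}

\begin{proof}
Since $\ga L=\ga F_1\cap\ga F_2$, Lemma~\ref{periodic} shows that $L$ is
periodic. The group $\Ga_L$ permutes the finitely many translates of $F_1$ and
$F_2$ containing $L$. By Bieberbach's theorem, it has a subgroup $A$ of finite
index which acts by translations on both $F_1$ and $F_2$. Each $a\in A$
preserves $P$, and agrees on $F_1\cup F_2$ with a translation $\tau$ of $P$
along the factor $L$. At a point $p\in L$, the isometry $\tau^{-1}a$ of $P$
preserves angles and fixes the directions tangent to $F_1$ or $F_2$, which span
$T_pX$. So it fixes every segment in $P$ issuing from $p$, and $a=\tau$ on $P$.

Let $a_1,\dots,a_{n-2}$ generate $A$. Each $a_i$ moves all points of $P$ by the
same distance. If $\ga P$ meets a given compact set, then $\ga a_i\ga^{-1}$
moves a point of that set by this distance. This leaves finitely many
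possibilities for the group $\ga A\ga^{-1}$. The group determines $\ga P$,
because its invariant $(n-2)$-flats are exactly the flats parallel to $\ga L$.
Now apply Lemma~\ref{periodic}.
\end{proof}

Call a half-space \emph{outer} for $P$ if its wall lies in $P$ and the
half-space itself meets no wall lying in $P$.

\begin{lem}\label{outer}
The wall $F$ of an outer half-space is isolated.
\end{lem}

\begin{proof}
A wall crossing $F$ would meet the half-space, and would lie in $P$ by
Lemma~\ref{vertical}. So there is none, and it remains to see that $F$ is
periodic. Distinct outer half-spaces for $P$ are disjoint by (\ref{disjoint}),
so their walls form a locally finite family by Lemma~\ref{three}. The same
holds for each translate of $P$. Now $\ga F$ lies in $\ga P$ and bounds an outer
half-space for it, and a compact set meets only finitely many of the sets
$\ga P$. Hence it meets only finitely many of the walls $\ga F$.
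\end{proof}

\begin{lem}\label{nearest}
Every point $x\in X\setminus P$ lies in an outer half-space.
\end{lem}

\begin{proof}
Among the walls lying in the closed set $P$, choose one, $F$, nearest to $x$.
Let $q$ be the point of $F$ nearest to $x$, let $\nu$ be the initial direction
of $[q,x]$, and let $H$ be the side of $F$ containing $x$. We show that no wall
$F'\subset P$ meets $H$. This suffices, since $F$ is not the only wall in $P$
and so must then be interior. Suppose that $F'$ does meet $H$.

If $F'$ is parallel to $F$, the geodesic from $q$ in the direction $\nu$
reaches $F'$ without leaving the slab, and hence before reaching $x$. This
contradicts the choice of $F$.

So $d(\cdot,F)$ is unbounded on $F'$. Identify $Y$ with the slice
$\{e\}\times Y$ through $q$. The function $d(\cdot,F)$ is convex and is constant
on fibres, so it is unbounded on some ray of the line $F'\cap Y$ lying in $H$.
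The ray $c$ from $q$ asymptotic to this one lies in the closed convex set
$Y\cap\overline H$, but not in $F$. Its initial direction $v$ therefore
satisfies $\langle v,\nu\rangle>0$. Let $c'$ be a ray from $q$ in the line
$F\cap Y$, chosen so that its initial direction $u$ satisfies
$\langle u,v\rangle\le0$. Note that $v\ne-u$, and that $u,\nu$ is an orthonormal
basis of the plane normal to the fibre at $q$.

For $s>0$, the segment $\sigma_s=[c'(s),c(s)]$ lies in $Y\cap\overline H$, and it
misses $q$ because $v\ne-u$. As a point moves along $\sigma_s$, its direction
$w$ from $q$ moves continuously from $u$ to $v$ in this plane, with
$\langle w,\nu\rangle\ge0$. So $w=\nu$ at some point $q_s\in\sigma_s$. Since
$[q,q_s]\subset P$ and $x\notin P$, we have $q_s\in[q,x]$.

Along some sequence $s\to\infty$, the points $q_s$ converge to a point
$q_\infty\in[q,x]$, and the segments $\sigma_s$ converge to a line
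$\ell\subset Y$ through $q_\infty$. As $L\times\ell$ is a wall in $P$, the choice
of $F$ forces $q_\infty=q$. By convexity of the metric, the two parts
$[q_s,c'(s)]$ and $[q_s,c(s)]$ of $\sigma_s$ then converge to $c'$ and $c$. Thus
$c'\cup c$ is a line, contradicting $v\ne-u$.
\end{proof}

\begin{prop}\label{seifert}
The chamber $D$ lies in $P$. The fibres give $\overline D/\Ga_D$ a Seifert
structure which is totally geodesic and locally a Riemannian product.
\end{prop}

\begin{proof}
Let $p\in L$ and $x\notin P$. By Lemmas~\ref{nearest} and \ref{outer}, $x$ lies
in an outer half-space, whose wall $F$ is isolated. This half-space misses
$F_1$, so $[p,x]$ meets $F$. The slab of $F$ does not contain $x$, because it
lies in $P$. It does not contain $p$, because its walls are isolated. Hence
$[p,x]$ meets every wall of the slab, including the preferred one, and
$x\notin D$. This proves that $D\subset P$.

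By Lemma~\ref{vertical}, a fibre meeting a wall of $\cW$ is contained in it. So
$D$ is a union of fibres, and $\overline D=L\times Z$ with $Z\subset Y$ convex.
This is a Riemannian product of $L$ with a surface, since the translations
along $L$ are isometries of the manifold $\overline D$ and are generated by
parallel vector fields. If $\ga\in\Ga_D$, then $\ga F_1$ and $\ga F_2$ both meet
$P$, so their intersection $\ga L$ is a fibre by Lemma~\ref{vertical}. Thus
$\Ga_D$ permutes the fibres, and the product foliation descends to
$\overline D/\Ga_D$.

The group $A$ of Lemma~\ref{lattice} lies in $\Ga_D$ and acts cocompactly on
each fibre $L\times\{z\}$. So the leaves are closed flat manifolds, and $A$ has
finite index in the stabiliser $G\subset\Ga_D$ of this fibre. By
Lemma~\ref{periodic}, the $\Ga_D$-orbit of $z$ in $Z$ is discrete. For a small
ball $B\subset Z$ about $z$, which is a disc or half-disc, $(L\times B)/G$ is
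therefore a saturated neighbourhood of the leaf. It is finitely covered by
$(L/A)\times B$.
\end{proof}

\subsection{Proof of the theorem}

The family $\cF$ has already been constructed, and we verify its three
properties.

\medskip\noindent
(a) Let $N=\overline D/\Ga_D$ be any piece. If $\overline D$ contains a periodic
wall which is not isolated, then this wall misses $\bigcup\cW$ and so lies in
$D$. In this case $N$ is a Seifert piece of the required kind by
Proposition~\ref{seifert}.

Otherwise, consider a $\pi_1$-injective map $T^{n-1}\to N$, with image group
$G\subset\Ga_D$. The Flat Torus Theorem, applied to $\overline D$, gives a
$G$-invariant periodic wall $F\subset\overline D$, which must be isolated. The
preferred wall $F^*$ parallel to $F$ is $G$-invariant. No other member of $\cW$
meets the slab of $F$, so $F^*$ is a boundary component of $\overline D$. Moving
each point of $\overline D$ along the segment to its nearest point in $F^*$ is a
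$G$-equivariant homotopy, and it deforms the given map into $\partial N$. Thus
$N$ is codimension-one atoroidal.

\medskip\noindent
(b) Let $f:\Sigma\to M$ be a $\pi_1$-injective map of a closed connected flat
$(n-1)$-manifold. The group $G=f_*\pi_1(\Sigma)$ is virtually $\Z^{n-1}$, so it
acts cocompactly on a wall $F$. By Bieberbach's theorem, the isomorphism
$f_*:\pi_1(\Sigma)\to G$ is induced by an affine diffeomorphism $\Sigma\to F/G$.
The composite $\Sigma\to F/G\to M$ is a totally geodesic flat immersion. It is
homotopic to $f$ because $M$ is aspherical.

\medskip\noindent
(c) Any such immersion is covered by a periodic wall $F$. If $F$ is not
isolated, then by Proposition~\ref{seifert} it lies in the chamber of a Seifert
piece. If $F$ is isolated, then sliding it across its slab to the preferred
wall is a $\Ga_F$-equivariant homotopy. So the immersion is parallel to a member
of $\cF$ and homotopic to a covering of it. \qed

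\end{document}
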